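\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\jaeg}{\mathcal{J}}

\title[Deletion--contraction and the Homfly polynomial]{A deletion--contraction
proof of the quasi-tree expansion of the Homfly polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\'alm\'an and T\'othm\'er\'esz recently expressed the Homfly polynomial of an
oriented link as a sum over the Jaeger quasi-trees of a Seifert graph. We give a
short proof of their formula. We let one component of the diagram be an open
arc, so that the crossing next to the basepoint can be removed in two ways. On
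the Seifert graph these are deletion and contraction. The polynomial and the
quasi-tree sum then satisfy the same recursion, and the formula follows by
induction on the number of crossings.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Setup and background}
The \emph{Homfly polynomial} $P_L(v,z)$ \cite{HOMFLY,PrT} is the invariant of
oriented links that equals $1$ on the unknot and satisfies
$v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}$. Put $\delta=(v^{-1}-v)/z$, and for a crossing
$e$ put
\[
(\alpha_e,\beta_e)=\begin{cases}(v^2,\ vz)&\text{if $e$ is positive,}\\
(v^{-2},\ -v^{-1}z)&\text{if $e$ is negative.}\end{cases}
\]
The skein relation at $e$ then reads
\begin{equation}\label{eq:skein}
P=\alpha_e\,P_{e\text{ switched}}+\beta_e\,P_{e\text{ smoothed}},
\end{equation}
and a direct calculation gives
\begin{equation}\label{eq:weights}
\alpha_e+\beta_e\delta=1,\qquad
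\alpha_e\delta+\beta_e=\begin{cases}
vz+vz^{-1}-v^3z^{-1}&\text{if $e$ is positive,}\\
-v^{-1}z-v^{-1}z^{-1}+v^{-3}z^{-1}&\text{if $e$ is negative.}\end{cases}
\end{equation}
The only other facts about $P$ that we use are the classical formulas
\cite{LM} for a split union and for any connected sum:
\begin{equation}\label{eq:sums}
P_{L_1\sqcup L_2}=\delta\,P_{L_1}P_{L_2},\qquad
P_{L_1\#L_2}=P_{L_1}P_{L_2}.
\end{equation}

Jaeger \cite{Jaeger} and Kauffman \cite{Kauffman} organized the repeated use of
\eqref{eq:skein} into state sums; see \cite{CP} for a version on Gauss diagrams.
K\'alm\'an and T\'othm\'er\'esz \cite{KT} found a more economical sum that needs
only one basepoint. Its terms belong to the \emph{Jaeger quasi-trees} of the
Seifert graph and are weighted by their \emph{activities}. These notions are
defined in Sections \ref{s:jaeger} and \ref{s:activities}.

\subsection{Results}
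We give a new proof of the main theorem of \cite{KT}.

\begin{thm}[{\cite[Theorem 1.1]{KT}}]\label{thm:main}
Take any diagram of an oriented link $L$ and any basepoint on it. Suppose that
the set $\jaeg(G)$ of Jaeger quasi-trees of its Seifert graph $G$ is non-empty.
Then
\begin{multline*}
P_L(v,z)=\sum_{K\in\jaeg(G)}(v^2)^{ip^+(K)}(v^{-2})^{ip^-(K)}
(vz)^{ep^+(K)}(-v^{-1}z)^{ep^-(K)}\\
\cdot(vz+vz^{-1}-v^3z^{-1})^{ea^+(K)}
(-v^{-1}z-v^{-1}z^{-1}+v^{-3}z^{-1})^{ea^-(K)}.
\end{multline*}
Here $ip^\pm$, $ep^\pm$ and $ea^\pm$ count the internally passive, externally
passive and externally active edges of the indicated sign.\footnote{The
statement in \cite{KT} describes $ip^\pm$ as counting internally active edges.
This is a misprint; compare Definition 4.1 and the examples there.}
\end{thm}

The proof in \cite{KT}, the only one we know of, keeps the crossings that have
been passed without smoothing, so it has to control a whole sequence of
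auxiliary graphs. It uses a greedy construction of Jaeger quasi-trees (Theorem
3.20 there), lemmas that transfer them to and from the auxiliary graphs (4.3,
4.4, 4.6), structural descriptions of both activities (4.7, 4.8), and a proof
that the final diagrams are unknots (5.8). These are combined in a minimal
counterexample argument with two parameters.

We discard each crossing as soon as it is reached. This leads out of the class
of link diagrams, but not out of the class of diagrams with one open component,
and we prove the formula for all of those (Theorem \ref{thm:open}). Only the
first edge ever has to be examined, and the computation ends at an arc with no
crossings. None of the results just listed is needed. The existence criterion
for Jaeger quasi-trees comes out as a corollary of the recursion.

Several ingredients have earlier sources. Open diagrams, their closures and the
retraction of an endpoint are due to Turaev \cite{Turaev}. Tours and the
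activities defined from them go back to Bernardi \cite{Bernardi}. Activity
expansions of Tutte polynomials are proved by deleting and contracting the first
edge in the work of Courtiel \cite{Courtiel} and, for quasi-trees, of P\'ah\'an
and T\'othm\'er\'esz \cite{PT}. From \cite{KT} we take the idea that a one-way
cut separates a diagram into two layers, which accounts for the weights of
active edges (Lemmas 5.4, 5.6 and 5.7 there). Our Lemmas \ref{lem:empty} and
\ref{lem:XY}, and case (IV) of claim $(*)$ below, are versions of their
statements 3.5, 3.22 and 3.16. We prove everything that we use from \cite{KT}.

\subsection*{Outline.}
The introduction ends with a sketch and an example. Section \ref{s:prelim} sets
up the language of Gauss diagrams. Section \ref{s:jaeger} gives a recursion for
Jaeger quasi-trees, and Section \ref{s:activities} adds the weights to it. In
Section \ref{s:knots} we show that the Homfly polynomial obeys the same
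recursion.

\subsection{Sketch of proof}
Cut the diagram at the basepoint and regard the two loose ends as joined high
above the plane. Pull the initial end back through the first crossing $e$. If it
passes over at $e$, the link does not change. If it passes under, the effect on
the link is that of switching $e$. In both cases $e$ disappears, and the Seifert
graph becomes the contraction $G/e$. Since smoothing is deletion,
\eqref{eq:skein} turns into a deletion--contraction formula.

Sometimes one of the two minors has no Jaeger quasi-trees. That minor then
represents a split union, and the other one represents the corresponding
connected sum. By \eqref{eq:sums} the two terms collapse into one, with
coefficient $\alpha_e+\beta_e\delta$ or $\alpha_e\delta+\beta_e$. By
\eqref{eq:weights} these are exactly the weights of active edges in Theorem
\ref{thm:main}.

\subsection{An example}
Record a diagram by listing the crossings along each component, starting at the
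basepoint and using capitals for overpasses. The positive trefoil is $[aBcAbC]$.
Writing $F$ for the sum in Theorem \ref{thm:main} and
$\Delta=vz+vz^{-1}-v^3z^{-1}$, the four rules of Proposition \ref{prop:F} give
\begin{align*}
F[aBcAbC]&=v^2F[BcbC]+vz\,F[bC\mid Bc]&&\text{by (II),}\\
F[BcbC]&=F[cC]&&\text{by (I),}\\
F[bC\mid Bc]&=\Delta\,F[cC]&&\text{by (III),}\\
F[cC]&=1&&\text{by (IV).}
\end{align*}
The Jaeger quasi-trees are $\{a,b,c\}$ and $\{c\}$, and the sum is
$v^2+vz\Delta=2v^2-v^4+v^2z^2$. Note that $[BcbC]$ is the code of an open
diagram but of no knot diagram.

\section{Preliminaries}\label{s:prelim}

\subsection{Links and graphs}
A \emph{ribbon digraph} $G$ is a directed graph with a cyclic order of the
half-edges at each vertex. All our edges carry signs. Let $\sigma$ send each
half-edge to the next one at its vertex, and let $\iota$ exchange the two halves
of each edge. The \emph{boundary components} of $G$ are the cycles of
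$\varphi=\sigma\iota$, together with an empty cycle for each isolated vertex.

Draw each boundary component as an oriented \emph{circle} on which its
half-edges are marked points. Draw each edge as an \emph{arrow} between its two
half-edges, from the one at its tail to the one at its head. All graphs will be
\emph{rooted}: one circle, the \emph{root circle}, carries a basepoint. The root
half-edge $(v_0,e_0)$ of \cite{KT} is the first marked point after the
basepoint. This picture is the \emph{Gauss diagram} of $G$. It determines $G$
because $\sigma=\varphi\iota$, and we identify the two. The digraph whose
vertices are the circles and whose edges are the arrows is the dual $G^*$.

The \emph{Seifert graph} of a link diagram has the Seifert circles as vertices
and the signed crossings as edges. Each edge is directed the way the understrand
travels, and the cyclic orders are read along the Seifert circles. A half-edge
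at a vertex $u$ is a passage through a crossing that arrives along $u$, and
$\varphi$ sends it to the next passage along the link. So the Gauss diagram is
the usual one: \emph{the circles are the link components, and each arrow points
from the underpass of a crossing to its overpass.}

\subsection{Minors}
\emph{Deletion} of $e$ skips the half-edges of $e$ in $\sigma$. As
$\sigma=\varphi\iota$, the Gauss diagram of $G-e$ is obtained by
\emph{smoothing} the arrow $e$: on arriving at either end of it, one continues
from the other end. This divides a circle in two if both ends lie on it, and
otherwise merges two circles. \emph{Contraction} is deletion in the dual, so it
skips the half-edges of $e$ in $\varphi$. Thus $G/e$ is obtained by simply
\emph{erasing} the arrow. The basepoint stays where it is, and operations on
different edges commute.

\subsection{Quasi-trees}
A set $K$ of edges is a \emph{quasi-tree} if deleting all other edges leaves a
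single circle. Its \emph{tour} goes once around that circle. In terms of $G$, we
start at the basepoint and record each arrow end at which we arrive. We go
straight on if the arrow is in $K$, and otherwise we jump to its other end and
continue from there. The following is immediate.

\begin{lemma}\label{lem:tour}
Let $S\subseteq K$ and $T\cap K=\varnothing$. Then $K$ is a quasi-tree of $G$ if
and only if $K\setminus S$ is a quasi-tree of $(G-T)/S$. The second tour is the
first one with the ends of the edges in $S\cup T$ omitted.
\end{lemma}

\section{Jaeger quasi-trees}\label{s:jaeger}

Let $R(G)$ be the set of circles that can be reached from the root circle by
directed paths in $G^*$. We call $G$ \emph{accessible} if $R(G)$ contains every
circle. Let $C(G)$ be the set of arrows with exactly one end on the circles of
$R(G)$. That end is always the head.

\begin{defn}[{\cite[Definition 3.9]{KT}}]\label{def:jaeger}
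The \emph{Jaeger test} of a quasi-tree $K$ maintains an auxiliary graph $A$,
initially $G$. It examines the edges in the order of their first appearance in
the tour of $K$, and applies to each edge $e$ the first rule that fits.
\begin{enumerate}[label=(T\arabic*)]
\item If $e$ has already been contracted in $A$, or if the tour meets its head
before its tail, then reject $K$ if $e\notin K$, and do nothing if $e\in K$.
\item If $e\notin K$, replace $A$ by $A-e$.
\item If $e\in K$, reverse $e$ in $A$ when $A-e$ is accessible, and replace $A$
by $A/C(A-e)$ when it is not.
\end{enumerate}
The quasi-trees that are never rejected are the \emph{Jaeger quasi-trees}. They
form the set $\jaeg(G)$.
\end{defn}

\begin{remark}\label{rem:bad}
In \cite{KT}, rule (T1) is cases (a), (b), (d), (e), rule (T2) is case (c), and
rule (T3) is cases (g), (f). The last two are phrased there by asking whether
$H=A-e$ has a \emph{bad separating cycle} and contracting the \emph{nearest}
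one. A bad separating cycle is a minimal cut of $H^*$ directed toward the root,
or $\varnothing$ if $H^*$ is disconnected. It is nearest if its root side (the
component of the root once the cut is removed) lies in the root side of every
other.

The two wordings agree. No arrow leaves a root side, so each root side contains
$R(H)$. On the other hand, for each connected component $Z$ of $H^*-R(H)$, the
arrows between $Z$ and $R(H)$ form a bad separating cycle whose root side misses
$Z$. Hence bad separating cycles exist exactly when $H$ is not accessible. A
nearest one must have root side $R(H)$, so it is $C(H)$. See also Remark
\ref{rem:minimal}.
\end{remark}

\begin{lemma}\label{lem:empty}
If $G$ is not accessible, then $\jaeg(G)=\varnothing$.
\end{lemma}

\begin{proof}
The tour of a quasi-tree $K$ has to leave the circles of $R(G)$. It first does
so by jumping along an arrow of $C(G)\setminus K$. It has then met the head of
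that arrow before the tail, so (T1) rejects $K$.
\end{proof}

An accessible graph without edges is a single circle, and its only Jaeger
quasi-tree is $\varnothing$. For the rest of this section let $G$ be accessible
with at least one edge. Then the root circle carries an arrow end. Let $e$ be
the edge whose end comes first after the basepoint.

Suppose that this end is the tail of $e$. Read the circles as words, with the
root circle first, and leave out the circles that do not meet $e$. There are two
possibilities:
\begin{equation}\label{eq:words}
\begin{array}{lll}
G=[e\,q\,e\,p],&\quad G-e=[p\mid q],&\quad G/e=[qp];\\[2pt]
G=[e\,p\mid e\,q],&\quad G/e=[p\mid q],&\quad G-e=[qp].
\end{array}
\end{equation}
Either way, the two minors are $X=[p\mid q]$ and $Y=[qp]$.

\begin{lemma}\label{lem:XY}
The graph $Y$ is accessible. If $X$ is not accessible, then $q\notin R(X)$ and
$Y/C(X)$ is accessible.
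\end{lemma}

\begin{proof}
Every circle of $X$ can be reached in $X$ from $p$ or from $q$: take a directed
path from the root in $G^*$, and keep the part after its last visit to a circle
that meets $e$. So $Y$ is accessible, and $q\in R(X)$ would make $X$ accessible.
No arrow leaves $R(X)$. Hence the circles in $R(X)$ are reached from $p$ inside
$R(X)$, and the others are reached from $q$ outside $R(X)$. None of these paths
uses an arrow of $C(X)$.
\end{proof}

For a set $S$ of edges, write $\jaeg_S=\{K\cup S\mid K\in\jaeg(G/S)\}$.

\begin{prop}\label{prop:J}
The set $\jaeg(G)$ is given by the following table.
\[
\begin{array}{c|c|l|l}
\text{case}&\text{first end of }e&\text{the minor }X&\jaeg(G)\\ \hline
\mathrm{(I)}&\text{head}&&\jaeg_{\{e\}}\\
\mathrm{(II)}&\text{tail}&X\text{ accessible}&\jaeg_{\{e\}}\sqcup\jaeg(G-e)\\
\mathrm{(III)}&\text{tail}&X=G/e\text{ not accessible}&\jaeg(G-e)\\
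\mathrm{(IV)}&\text{tail}&X=G-e\text{ not accessible}&\jaeg_{C(X)\cup\{e\}}
\end{array}
\]
In each case, the minors of $G$ that occur in the last column are accessible.
\end{prop}

\begin{proof}
The last claim holds in case (I) because $e$ points into the root circle, and in
the other cases by Lemma \ref{lem:XY}.

First consider sets $K$ with $e\notin K$. In case (I) they are rejected.
Otherwise the first step replaces $G$ by $G-e$, and by Lemma \ref{lem:tour} what
remains is the test of $K$ in $G-e$. So these sets contribute $\jaeg(G-e)$,
which in case (IV) is empty by Lemma \ref{lem:empty}.

Now consider sets $K$ with $e\in K$. Put $C=C(X)$ in case (IV) and
$C=\varnothing$ otherwise, and let $S=C\cup\{e\}$. After the first step, the
auxiliary graph $A_1$ is $G$ in case (I), it is $G$ with $e$ reversed in cases
(II) and (III), and it is $G/C$ in case (IV). Thus $A_1/e=G/S$. We claim that
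$e$ has no further influence on the test:
\begin{itemize}
\item[$(*)$] If $H$ arises from $A_1$ by deleting, contracting or reversing
edges other than $e$, then $R(H)=R(H/e)$.
\end{itemize}
In cases (I)--(III) the head of $e$ directly follows the basepoint, so in $H$
the arrow $e$ points into the root circle, and $(*)$ holds. In case (IV), the
graph $A_1-e=X/C$ has no arrows between $R(X)$ and the other circles. The two
arcs created by smoothing $e$ lie on $p\in R(X)$ and on $q\notin R(X)$. Each
further operation acts within one of these two parts, so the two arcs still lie
on different circles of $H-e$. This means that both ends of $e$ lie on one
circle of $H$, and again $(*)$ holds.

The edges of $C$ will be examined by (T1), which rejects $K$ unless
$C\subseteq K$ and never changes $A$. So assume $S\subseteq K$, and compare the
rest of the test with the test of $K\setminus S$ in $G/S$. By Lemma
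\ref{lem:tour}, apart from $S$ they examine the same edges in the same order,
and meet each at the same end first. They start from $A_1$ and $A_1/e$. When an
edge $f$ is examined, apply $(*)$ to $H=A-f$. It shows that (T3) chooses the
same alternative in both tests, and that $C(H/e)=C(H)\setminus\{e\}$. So the two
auxiliary graphs never differ by more than the arrow $e$, and the verdicts
agree. Hence these sets contribute $\jaeg_S$, which in case (III) is empty by
Lemma \ref{lem:empty}.
\end{proof}

Induction on the number of edges, together with Lemma \ref{lem:empty}, now gives
the existence criterion of \cite[Theorem 3.20]{KT}.

\begin{coroll}\label{cor:exist}
A rooted ribbon digraph has a Jaeger quasi-tree if and only if it is accessible.
\end{coroll}

\begin{remark}\label{rem:minimal}
For a general $H$ the cut $C(H)$ need not be minimal, but this does not affect
$\jaeg(G)$. In case (IV), the proof of Lemma \ref{lem:XY} shows that $X^*-R(X)$
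is connected. By $(*)$ and induction, $H^*-R(H)$ is connected whenever a test
that ends in acceptance contracts $C(H)$. By Remark \ref{rem:bad}, that set is
then a nearest bad separating cycle in the literal sense.
\end{remark}

\section{Activities in quasi-trees}\label{s:activities}

The tours of two distinct quasi-trees coincide until they first meet an edge
that belongs to just one of them. That edge is their \emph{first difference}.

\begin{defn}[{\cite[Definitions 4.1 and 4.2]{KT}}]
Let $K\in\jaeg(G)$. An edge $f$ of $G$ is \emph{passive} for $K$ if it is the
first difference between $K$ and another member of $\jaeg(G)$, and
\emph{active} otherwise. It is so \emph{internally} if $f\in K$ and
\emph{externally} if $f\notin K$.
\end{defn}

Give $f$ the weight $w_K(f)$ shown below, and put
$F(G)=\sum_{K\in\jaeg(G)}\prod_{f\in E(G)}w_K(f)$.
\[
\begin{array}{c|cc}
&\text{passive}&\text{active}\\ \hline
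f\in K&\alpha_f&1\\
f\notin K&\beta_f&\alpha_f\delta+\beta_f
\end{array}
\]
By \eqref{eq:weights}, $F(G)$ is the sum in Theorem \ref{thm:main}.

\begin{prop}\label{prop:F}
In the four cases of Proposition \ref{prop:J},
\[
F(G)=\begin{cases}
F(G/e)&\mathrm{(I)},\\
\alpha_eF(G/e)+\beta_eF(G-e)&\mathrm{(II)},\\
(\alpha_e\delta+\beta_e)\,F(G-e)&\mathrm{(III)},\\
F(Y/C(X))&\mathrm{(IV)}.
\end{cases}
\]
\end{prop}

\begin{proof}
Each family in the last column of Proposition \ref{prop:J} is a copy of
$\jaeg(H)$ for a minor $H$, and its members agree on the edges outside $H$. By
Lemma \ref{lem:tour}, two members of one family have the same first difference
in $G$ as in $H$. In case (II) both families are non-empty by Corollary
\ref{cor:exist}, and members of different families have first difference $e$. So
the edges of $H$ keep their weights, $e$ is passive in case (II), and in the
other cases all edges outside $H$ are active.
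\end{proof}

\section{Jaeger quasi-trees in knot theory}\label{s:knots}

\subsection{Open diagrams}
An \emph{open diagram} $D$ is drawn like an oriented link diagram, except that
one component, the \emph{strand}, is an immersed interval. Its endpoints may lie
in different regions of the plane. These are the multi-knotoid diagrams of
\cite[Section 2]{Turaev}. Identifying the endpoints abstractly to form the
basepoint, we get a Gauss diagram, that is, a rooted ribbon digraph $G(D)$.

We also get a link $L(D)$, the \emph{overpass closure}. Realize $D$ in space
near a horizontal plane, run vertical segments from the two endpoints up to a
great height, and join them there by a horizontal segment. We write $P(D)$ for
$P_{L(D)}$.

Let $e$ be the first crossing along the strand. Form the open diagram $D-e$ by
smoothing $e$. Form $D/e$ by removing the initial piece of the strand, up to a
point just beyond its first passage through $e$. Then
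\[
G(D-e)=G(D)-e\qquad\text{and}\qquad G(D/e)=G(D)/e.
\]
If that passage is an overpass, we can slide the initial vertical segment along
the removed piece, since no part of the diagram lies above it. Thus
$L(D/e)=L(D)$, and
\begin{equation}\label{eq:over}
P(D)=P(D/e).
\end{equation}
If it is an underpass, the same argument shows that $L(D/e)$ is $L(D)$ with $e$
switched. Then \eqref{eq:skein} becomes
\begin{equation}\label{eq:under}
P(D)=\alpha_eP(D/e)+\beta_eP(D-e).
\end{equation}
In this second situation, let $D_X$ and $D_Y$ be the diagrams among $D-e$ and
$D/e$ whose graphs are the minors $X$ and $Y$ of \eqref{eq:words}.

\begin{lemma}\label{lem:layers}
Suppose that $G(D)$ is accessible and $X$ is not. Then $P(D_X)=\delta P(D_Y)$.
Moreover, there is an open diagram $D'$ with $G(D')=Y/C(X)$ and $P(D')=P(D_Y)$.
\end{lemma}

\begin{proof}
Let $U$ be the open diagram formed by the components of $D_X$ in $R(X)$, and let
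$W$ be the link diagram formed by the others. The strand $p$ belongs to $U$, and
by Lemma \ref{lem:XY} the component $q$ belongs to $W$. The crossings between
$U$ and $W$ are those of $C(X)$, and $U$ passes over at each of them. So we may
realize $U$ near height $1$ and $W$ near height $-1$. The plane $\pi$ at height
$0$ then splits $L(D_X)$ into $L(U)$ and the link of $W$. By \eqref{eq:sums},
\[
P(D_X)=\delta\,P(U)P_W.
\]

Shorten the crossing-free beginning of the strand of $D$ so that it lies in a
small disc $N$ around $e$. Then $D_Y$ arises from $D_X$ by cutting $q$ inside
$N$ and joining its incoming end to the beginning of $p$. Keep all heights
outside $N$ as they are. The link $L(D_Y)$ comes down over $N$ to height $-1$,
runs once around $q$, climbs back over $N$ to height $1$, and continues along
$p$. So it meets $\pi$ in just two points, both over $N$. Closing its upper and
lower parts with the segment between these points gives back $L(U)$ and the link
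of $W$. Hence $L(D_Y)$ is a connected sum of these two links, and
\[
P(D_Y)=P(U)P_W.
\]

Finally, view $W$ on the sphere and move the point at infinity into a region
adjacent to the place where $q$ was cut. Cutting there turns $W$ into a tangle
with two ends. Splice a tiny copy of this tangle into the strand of $U$, before
its first crossing, and call the result $D'$. Its strand runs through $q$ and
then $p$. It has all the crossings of $D_Y$, with their signs, except those
between $U$ and $W$. So $G(D')=Y/C(X)$. The link $L(D')$ is again a connected
sum, whence $P(D')=P(U)P_W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{thm}\label{thm:open}
If $D$ is an open diagram and $G=G(D)$ is accessible, then $P(D)=F(G)$.
\end{thm}

\begin{proof}
We use induction on the number of crossings. If there are none, then by
accessibility $D$ is a single embedded arc. So $L(D)$ is the unknot and both
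sides are $1$. Otherwise we are in one of the cases of Proposition \ref{prop:J}.
By \eqref{eq:over}, \eqref{eq:under}, Lemma \ref{lem:layers} and
\eqref{eq:weights},
\[
P(D)=\begin{cases}
P(D/e)&\mathrm{(I)},\\
\alpha_eP(D/e)+\beta_eP(D-e)&\mathrm{(II)},\\
\alpha_eP(D_X)+\beta_eP(D_Y)=(\alpha_e\delta+\beta_e)\,P(D-e)&\mathrm{(III)},\\
\alpha_eP(D_Y)+\beta_eP(D_X)=(\alpha_e+\beta_e\delta)\,P(D_Y)=P(D')
&\mathrm{(IV)}.
\end{cases}
\]
In each line, the diagrams in the final expression have fewer crossings than
$D$, and their graphs are accessible by Proposition \ref{prop:J}. By the
induction hypothesis and Proposition \ref{prop:F}, that expression equals
$F(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Remove a short arc around the basepoint from the given diagram. This leaves an
open diagram $D$ with $L(D)=L$ and $G(D)=G$. Since $\jaeg(G)\neq\varnothing$,
Lemma \ref{lem:empty} shows that $G$ is accessible. Theorem \ref{thm:open} now
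gives $P_L=F(G)$.
\end{proof}

\end{document}
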